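# A short proof of the existence of E-inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, James and Leo showed that every semiconvex piecewise quadratic obstacle produces an E-inclusion, a set that shares the constant-field property of ellipsoids. We derive their periodic and whole-space existence theorems from two short comparison lemmas, quoting no result about obstacle problems or free boundaries. The proof also shows that inclusions with a prescribed matrix and volume fraction can be taken convex, and we determine exactly which lattices are possible.

## 1. The results

A *quadratic* is a polynomial of degree at most two. A function $\phi:\mathbb R^n\to\mathbb R$ is *semiconvex* if $\phi+\frac C2|x|^2$ is convex for some $C\ge0$. For continuous $\phi$, this is the distributional condition $\partial_{\xi\xi}\phi\ge -C$, $|\xi|=1$, used in [11].

We call $\phi$ *piecewise quadratic* on an open set $D$ if there are distinct quadratics $q_1,\dots,q_M$ with $\phi(x)\in\{q_1(x),\dots,q_M(x)\}$ for every $x\in D$. Let $Q_1,\dots,Q_N$ be the distinct Hessians of the $q_j$. No sign condition is imposed on them.

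Consider disjoint bounded open sets $\Omega_1,\dots,\Omega_N\subset D$, with union $\Omega$, and the overdetermined problem

$$
\nabla^2u=Q_i\ \text{ a.e. on }\Omega_i,\qquad \Delta u=f\ \text{ a.e. on }D\setminus\Omega, \tag{E}
$$

where $f$ is a constant. Following [11, Definition 1], there are two settings.

- Let $D=Y$ be the open unit cell of a lattice $\mathcal L$. The sets form a *periodic E-inclusion* if (E) has a solution $u\in W^{2,2}_{\rm per}(Y)$.
- Let $D=\mathbb R^n$, $n\ge3$, and $f=0$. The sets form an *E-inclusion* if (E) has a solution $u\in W^{2,2}_{\rm loc}$ with $u=O(|x|^{2-n})$ at infinity.

In Theorems A and C, as in [11], $\Omega_i$ is the largest open subset of $D\cap\{u=\phi\}$ on which $\nabla^2u=Q_i$ a.e. These sets are disjoint and satisfy the first half of (E) by definition. The content lies in the second half.

**Theorem A** ([11, Theorems 1 and 2]). *Let $\phi$ be semiconvex and $\mathcal L$-periodic, and let $f>0$. The functional*

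$$
G(v)=\int_Y\Big(\tfrac12|\nabla v|^2+fv\Big)
$$

*has a unique minimizer $u$ among all $v\in W^{1,2}_{\rm per}(Y)$ with $v\ge\phi$, and $u\in W^{2,\infty}_{\rm per}(Y)$. If $\phi$ is piecewise quadratic on $Y$, then (E) holds, so the $\Omega_i$ form a periodic E-inclusion.*

**Theorem B** (a sharp form of [11, Theorem 3]). *Fix a lattice $\mathcal L$, a number $\theta\in(0,1)$ and a real $n\times n$ matrix $Q$. The following are equivalent.*

*(i) There are a measurable set $\Omega\subset Y$ and $u\in W^{2,2}_{\rm per}(Y)$ with*

$$
\Delta u=\theta-\chi_\Omega\ \text{ a.e. on }Y,\qquad \nabla^2u=-(1-\theta)Q\ \text{ a.e. on }\Omega. \tag{1}
$$

*(ii) $Q$ is symmetric and positive semidefinite, $\operatorname{tr}Q=1$, and $\ker Q$ is spanned by vectors of $\mathcal L$.*

*In that case $|\Omega|=\theta|Y|$, and one can take*

$$
\Omega=Y\cap\bigcup_{\ell\in\mathcal L}(\operatorname{int}K+\ell),
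$$

*where $K=-K$ is closed and convex, and any two lattice translates of $K$ are equal or disjoint. If $Q$ is positive definite, $K$ is compact.*

A positive definite $Q$ of trace one satisfies (ii) for every lattice. A singular positive semidefinite $Q$ of trace one satisfies it for the lattice generated by an eigenbasis. So every such matrix occurs at every volume fraction, as [11] asserts.

For singular $Q$, the construction in [11, Example 2] also adapts the lattice to $Q$. Theorem B shows that this is unavoidable. For instance, (1) has no solution when $\mathcal L=\mathbb Z^2$ and $Q$ is the orthogonal projection onto the line through $(1,\sqrt2)$.

**Theorem C** ([11, Theorem 5], with a rate). *Let $n\ge3$. Let $\phi$ be semiconvex and piecewise quadratic on $\mathbb R^n$, with $m=\max\phi>0$ and $\phi(x)<0$ for $|x|\ge R$. For $r\ge R$, let $u_r$ minimize $\int_{B_r}|\nabla v|^2$ over*

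$$
\mathcal K_r=\{v\in W^{1,2}_0(B_r):v\ge\phi\}.
$$

*There is $u\in W^{2,\infty}_{\rm loc}(\mathbb R^n)$ such that*

$$
0<u(x)\le m\,(R/|x|)^{n-2},\qquad 0\le u-u_r\le m\,(R/r)^{n-2}\ \text{ a.e. on }B_r. \tag{2}
$$

*The limit $u=\lim u_r$ satisfies (E) with $f=0$, and the $\Omega_i$ form a nonempty E-inclusion.*

## 2. Previous work and what is new

Planar periodic examples were found by Vigdergauz using complex analysis; see [14] and Grabovsky and Kohn [6]. The obstacle construction in all dimensions is due to Liu, James and Leo [10, 11]; see also Liu [12].

The proof in [11] obtains a minimizer by the direct method. It then invokes the $W^{2,\infty}$ regularity theorem of Brezis and Kinderlehrer [1] and the complementarity conditions. In the whole space it also needs second-derivative estimates on $B_r$ that are uniform in $r$. Finally, passing from the closed contact set to the *open* sets $\Omega_i$ requires that $f-\Delta u$ carry no mass on the free boundary. That step is used in [11] without an argument.

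I know of no simpler published proof of the general theorems. The shortest complete proof I can assemble from the obstacle literature has four steps.

1. The least supersolution is semiconvex, by averaging its translates, and hence $C^{1,1}$. This averaging argument appears in Silvestre [13] and in [3, Lemma 2.1].
2. It solves the equation off the contact set, by harmonic replacement; compare [8, §2.1].
3. On pieces with $\operatorname{tr}Q_i<f$, the free boundary is null. This follows from a quadratic growth estimate, a nondegeneracy estimate and a density argument; see [2], [5, Chapter 5] and [8, §2.3].
4. Pieces with $\operatorname{tr}Q_i\ge f$, where the nondegeneracy argument does not apply, are treated separately.

We keep step 1, which is Lemma 1 below and is not new. **The new point is Lemma 2, which replaces steps 2–4 by one comparison with a quadratic polynomial.** We solve no auxiliary Dirichlet problem, prove no estimate at the free boundary, and make no case distinction on the $Q_i$. The same lemma serves both settings.

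Cutting a solution with a perturbed Taylor polynomial is the bump construction from Ishii's version of Perron's method [7]. Quadratic barriers also underlie Caffarelli's nondegeneracy estimate [2]. Here we *shrink and translate* the Taylor polynomial at the same time. Shrinking forces contact at the point, and translating forces contact on a neighbourhood of it. I have not seen this combination elsewhere.

The convexity and the lattice criterion in Theorem B, and the rate in Theorem C, are not in [11]. We do not revisit the applications to composites given there.

Besides elementary facts about convex functions, Sobolev spaces and Fourier series, we use two textbook results.

**Mean values** [9, Theorem 9.3]. A continuous function $v$ on an open set satisfies $\Delta v\le0$ in distributions if and only if, for every closed ball in that set, its value at the centre is at least its mean over the ball.

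The mean value inequality passes to infima. Applying this to $v-f|x|^2/(2n)$ gives:

> **(M)** If a pointwise infimum of continuous functions satisfying $\Delta v\le f$ is finite and continuous, then it satisfies the same inequality. In particular, this holds for the minimum of two such functions.

**Rademacher's theorem** [4, §5.8]. A Lipschitz map is differentiable almost everywhere, and its pointwise derivative is its weak derivative.

## 3. The two lemmas

Let $f\ge0$ and $a(x)=\frac12x\cdot Ax$, with $A$ symmetric. Let $\phi:\mathbb R^n\to\mathbb R$ be bounded above, with $\phi+a$ convex. In particular $\phi$ is continuous. Define

$$
\mathcal S=\{v\in C(\mathbb R^n): v\ge\phi,\ \Delta v\le f\text{ in distributions}\},\qquad u=\inf_{v\in\mathcal S}v. \tag{3}
$$

The constant $\sup\phi$ belongs to $\mathcal S$, so $\phi\le u\le\sup\phi$.

**Lemma 1 (averaging).** *The function $u+a$ is convex, $u\in\mathcal S$, and $u$ is $C^1$ with Lipschitz gradient.*

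*Proof.* For any function $g$, convexity of $g+a$ means that

$$
g(x)\le s\,g(x+th)+t\,g(x-sh)+st\,a(h) \tag{4}
$$

for all $x,h$ and all $s,t\ge0$ with $s+t=1$. Since $\phi$ satisfies (4), for any $v_1,v_2\in\mathcal S$ the function

$$
x\mapsto s\,v_1(x+th)+t\,v_2(x-sh)+st\,a(h)
$$

belongs to $\mathcal S$, and so lies above $u$. Taking infima over $v_1$ and $v_2$ gives (4) for $u$. Thus $u+a$ is convex, hence continuous, and $u\in\mathcal S$ by (M).

Every mollification of $u+a$ is convex and has Laplacian at most $f+\operatorname{tr}A$. The eigenvalues of its Hessian therefore lie in $[0,f+\operatorname{tr}A]$. Passing to the limit shows that $u$ has a Lipschitz gradient. ∎

**Lemma 2 (shrinking and sliding).** *Suppose that $\nabla u$ is differentiable at $x_0$ and $\Delta u(x_0)<f$. If a quadratic $q$ satisfies $\phi\le q\le u$ near $x_0$, then $u=q$ near $x_0$.*

*Proof.* Take $x_0=0$ and put $w=u-q$. Since $\nabla w$ is differentiable at $0$, we have $w=T+o(|x|^2)$, where $T$ is the second-order Taylor polynomial of $w$. Put $P=T+\varepsilon|x|^2$, with $\varepsilon>0$ so small that $\Delta(q+P)<f$. Choose $\rho>0$ such that

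$$
\phi\le q\ \text{ and }\ 0\le w\le P\ \text{ on }B_{2\rho},\qquad w<P\ \text{ on }\partial B_\rho.
$$

For $0<t\le1$ and $|z|<\rho$, consider the quadratic

$$
p(x)=q(x)+t\,P(x-z).
$$

Since $P\ge0$ on $B_{2\rho}$, we have $p\ge\phi$ on $B_\rho$. The strict inequalities

$$
\Delta p<f,\qquad p>u\ \text{ on }\partial B_\rho
$$

hold for $(t,z)=(1,0)$. By continuity they hold for some fixed $t<1$ and all sufficiently small $z$.

For these parameters, let $v=\min(u,p)$ in $B_\rho$ and $v=u$ elsewhere. Then $v\ge\phi$, and $v=u$ near $\partial B_\rho$. By (M), and because $\Delta v\le f$ is a local condition, $v\in\mathcal S$. Hence $u\le v\le p$ in $B_\rho$. Evaluating at $x=z$ gives

$$
0\le w(z)\le t\,P(0)=t\,w(0)\qquad\text{for all small }z.
$$

Taking $z=0$ shows that $w(0)=0$. The same inequality then gives $w(z)=0$ for all small $z$. ∎

**Corollary 3.** *At almost every point $x$ where $\Delta u(x)\ne f$, the following hold.*

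*(a) $u(x)=\phi(x)$.*

*(b) If $\phi$ is a quadratic near $x$, then $u=\phi$ near $x$.*

*Proof.* By Lemma 1 and Rademacher's theorem, at almost every such point $\nabla u$ is differentiable and $\Delta u(x)<f$. If $u(x)>\phi(x)$, a constant $q$ strictly between these two values contradicts Lemma 2. This proves (a). For (b), take $q=\phi$ in Lemma 2. ∎

To apply (b), we need one observation.

> **(P)** A continuous function that is piecewise quadratic on $D$ equals a single $q_j$ near almost every point of $D$.

Indeed, the set $\bigcup_{j\ne k}\{q_j=q_k\}$ is null. At any other point the values of the $q_j$ are distinct, so continuity prevents the function from switching between them nearby.

## 4. Proof of Theorem A

Define $u$ by (3). The class $\mathcal S$ is invariant under lattice translations, so $u$ is periodic. By Lemma 1, $u\in W^{2,\infty}_{\rm per}(Y)$ and $f-\Delta u\ge0$. By Corollary 3(a), $(f-\Delta u)(u-\phi)=0$ a.e.

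For every admissible $v$, integration by parts now gives

$$
G(v)-G(u)=\frac12\int_Y|\nabla(v-u)|^2+\int_Y(f-\Delta u)(v-\phi)\ \ge\ 0.
$$

If equality holds, then $v-u$ is a constant $c$, and $0=G(v)-G(u)=fc|Y|$ forces $c=0$. So $u$ is the unique minimizer.

Suppose that $\phi$ is piecewise quadratic on $Y$. By (P) and Corollary 3(b), almost every $x\in Y$ with $\Delta u(x)\ne f$ has a neighbourhood on which $u=\phi=q_j$ for some $j$. Such a point lies in $\Omega$. This proves (E). ∎

## 5. Proof of Theorem B

Integrating the first equation of (1) over $Y$ shows that any solution has $|\Omega|=\theta|Y|$.

**(ii) implies (i).** Put $A=(1-\theta)Q$ and $a(x)=\frac12x\cdot Ax$. As in [11], take the periodic obstacle

$$
\phi(x)=\sup_{\ell\in\mathcal L}\big(-a(x-\ell)\big).
$$

The function $\phi+a=\sup_\ell\,(x\cdot A\ell-a(\ell))$ is convex.

On a bounded set, only finitely many distinct quadratics compete in this supremum. To see this, note that only those $\ell$ with $a(x-\ell)\le a(x)$ matter, and they satisfy $a(\ell)\le4a(x)$. They therefore lie within bounded distance of $\ker Q$. Since $\ker Q$ is spanned by lattice vectors, subtracting an element of $\mathcal L\cap\ker Q$ moves each such $\ell$ into a fixed bounded set without changing $a(\cdot-\ell)$.

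So Theorem A applies with $f=\theta$, $N=1$ and $Q_1=-A$. Since $\operatorname{tr}Q_1=\theta-1$, (E) is exactly (1), and $\Omega$ is open.

**The shape of $\Omega$.** By Lemma 1, $u+a$ is convex. It is nonnegative because $u\ge\phi\ge-a$. It is even, by (3), because $\phi$ is even. Hence

$$
K=\{u+a=0\}
$$

is closed, convex and symmetric. By periodicity, $K+\ell=\{x:u(x)=-a(x-\ell)\}$. The contact set $\{u=\phi\}$ is therefore the union of these translates. By the finiteness argument above, only finitely many distinct translates meet any bounded set.

At a point $x\in K+\ell$, the $C^1$ function $u+a(\cdot-\ell)$ attains its minimum, so $\nabla u(x)=-A(x-\ell)$. If $K+\ell$ meets $K+\ell'$, it follows that $A\ell=A\ell'$. Then $a(\cdot-\ell)=a(\cdot-\ell')$, and the two translates are equal.

Consequently the interior of the contact set is $\bigcup_\ell(\operatorname{int}K+\ell)$, and $\nabla^2u=-A$ there. This gives the stated formula for $\Omega$. Finally, $a=-u$ is bounded on $K$, so $K$ is compact when $Q$ is positive definite.

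**(i) implies (ii).** Comparing the two equations of (1) on $\Omega$ gives $\operatorname{tr}Q=1$. The rest is a standard Fourier computation; compare [11, §4.1]. Write

$$
\chi_\Omega=\sum_{k\in\mathcal L^*}c_ke^{2\pi ik\cdot x},\qquad \mathcal L^*=\{k:k\cdot\ell\in\mathbb Z\text{ for all }\ell\in\mathcal L\}.
$$

The Hessian $\nabla^2u$ has mean zero, and its Fourier coefficient at $k\ne0$ is $-c_k\,k\otimes k/|k|^2$. By Parseval's identity,

$$
\theta(1-\theta)Q=-\frac1{|Y|}\int_Y\chi_\Omega\,\nabla^2u=\sum_{k\ne0}|c_k|^2\,\frac{k\otimes k}{|k|^2}.
$$

Thus $Q$ is symmetric and positive semidefinite, and

$$
\ker Q=\{\xi:k\cdot\xi=0\text{ whenever }c_k\ne0\}.
$$

In a basis of $\mathcal L$, these linear equations have integer coefficients. Their solution space is therefore spanned by lattice vectors. ∎

## 6. Proof of Theorem C

**The inclusion.** The function $\phi^+=\max(\phi,0)$ is semiconvex, since a maximum of convex functions is convex. Define $u$ by (3), with obstacle $\phi^+$ and $f=0$. By Lemma 1, $u\in W^{2,\infty}_{\rm loc}$.

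By (M), the function $m\min\{1,(R/|x|)^{n-2}\}$ belongs to $\mathcal S$, so it bounds $u$ from above. Since $u\ge\phi^+\not\equiv0$, the mean value inequality on large balls gives $u>0$ everywhere. This proves the first part of (2). It also shows that

$$
\{u=\phi^+\}=\{u=\phi\}\subset\{\phi>0\}\subset B_R,
$$

so the $\Omega_i$ are bounded.

By Corollary 3(a), almost every $x$ with $\Delta u(x)\ne0$ lies in this contact set, near which $\phi^+=\phi$. By (P) and Corollary 3(b), almost every such $x$ has a neighbourhood on which $u=\phi=q_j$ for some $j$. This proves (E). If $\Omega$ were empty, $u$ would be a positive harmonic function tending to zero at infinity, which is impossible.

**Identification with $\lim u_r$.** The set $\mathcal K_r$ is closed and convex in the Hilbert space $W^{1,2}_0(B_r)$, and it contains $\phi^+$. So $u_r$ exists, is unique, and satisfies

$$
\int_{B_r}\nabla u_r\cdot\nabla(v-u_r)\ge0\qquad(v\in\mathcal K_r). \tag{5}
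$$

Put $\delta=m(R/r)^{n-2}$ and

$$
g=(u_r-u)^+-(u-\delta-u_r)^+.
$$

Since $0\le u\le\delta$ on $\partial B_r$, we have $g\in W^{1,2}_0(B_r)$. Also $u_r-g\ge\min(u_r,u)\ge\phi$, so (5) gives $\int\nabla u_r\cdot\nabla g\le0$.

On $\{u=\phi\}$ we have $u_r\ge u$, and hence $g\ge0$. The function $-\Delta u$ is nonnegative and vanishes a.e. off that set. Therefore $\int\nabla u\cdot\nabla g=\int(-\Delta u)\,g\ge0$. Subtracting,

$$
\int_{B_r}|\nabla g|^2=\int_{B_r}\nabla(u_r-u)\cdot\nabla g\le0.
$$

Hence $g=0$, that is, $u-\delta\le u_r\le u$. This is the second part of (2). ∎
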